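\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Partial regularity with rough transport noise]{Partial regularity for the Navier--Stokes equations with rough transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Caffarelli--Kohn--Nirenberg theorem and the $L^\infty_tL^3_x$ criterion of Escauriaza, Seregin and \v{S}ver\'ak for the three-dimensional Navier--Stokes equations with smooth, spatially dependent transport noise. The driver is a geometric rough path of arbitrary H\"older exponent. For Brownian noise we obtain martingale solutions whose singular set has parabolic Hausdorff dimension at most one.
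\end{abstract}
\maketitle

\section{Introduction}

Given smooth, divergence free vector fields $\sigma_1,\dots,\sigma_d$ on $\T=(\R/2\pi\mathbb Z)^3$ and a rough path $\z$ over $\R^d$, consider on $[0,T]\times\T$ the system
\begin{equation}\label{NS}
du+(u\cdot\nabla u-\Delta u)\,dt+\sum_{k=1}^d\sigma_k\cdot\nabla u\,d\z^k+\nabla dp=0,\qquad \Div u=0.
\end{equation}
With Brownian motion as driver and Stratonovich integration, this is a standard model for a fluid stirred by unresolved scales \cite{MR}. Without noise, the singular set of a suitable weak solution has zero one-dimensional parabolic measure \cite{CKN}, and it is empty if $u\in L^\infty_tL^3_x$ \cite{ESS}. We show that both theorems hold for \eqref{NS}.

Let $\varphi_{t,s}$ be the flow of $dx=\sum_k\sigma_k(x)\,d\z^k$ from time $s$ to time $t$. Sets will be measured in the parabolic metric which moves with this flow,
\begin{equation}\label{metric}
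\varrho\big((t,x),(t',x')\big)=|t-t'|^{1/2}+|\varphi_{0,t}(x)-\varphi_{0,t'}(x')|.
\end{equation}
A point of $(0,T]\times\T$ is \emph{regular} if $u$ is essentially bounded in a relative neighbourhood of it. The other points form the \emph{singular set} $S$. Weak and suitable weak solutions are defined in section \ref{sec:sol}; for smooth drivers they are the classical ones. Our main results are the following.

\begin{theorem}\label{main}
Let $\alpha\in(0,\frac12]$ and let $\z$ be a geometric $\alpha$-H\"older rough path.
\begin{enumerate}
\item For every divergence free $u_0\in L^2(\T)$ there is a suitable weak solution of \eqref{NS} with $u(0)=u_0$. If $\z^n\to\z$ in rough path metric and $u^n$ are suitable weak solutions driven by $\z^n$, bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, then a subsequence converges in $L^3_{t,x}$ to a suitable weak solution driven by $\z$.
\item The singular set of every suitable weak solution has zero one-dimensional Hausdorff measure in the metric $\varrho$. Outside this set, $u$ and all its spatial derivatives are continuous.
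\end{enumerate}
\end{theorem}

\begin{theorem}\label{endpoint}
Let $\z$ be as in Theorem \ref{main}. A weak solution of \eqref{NS} which belongs to $L^\infty(0,T;L^3(\T))$ has no singular points.
\end{theorem}

Flandoli and Romito \cite{FR} proved partial regularity for additive noise, where one can subtract the solution of the stochastic Stokes problem. For Brownian transport noise, Agresti and Veraar \cite{AV} obtained Serrin type criteria away from the endpoint, and Agresti \cite{Ag} extended the Leray--Scheffer bound on the set of singular \emph{times}. Weak solutions for rough drivers with $\alpha>1/3$ were constructed by Hofmanov\'a, Leahy and Nilssen \cite{HLN}. As far as we know, neither the space-time theorem nor the endpoint criterion was available for non-constant $\sigma_k$, even with Brownian noise. Our results also cover drivers much rougher than Brownian motion. On the other hand, \cite{AV,Ag} allow less regular noise coefficients, and \cite{Ag} allows Lie transport noise, which does not conserve energy. We do not treat these cases.

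\subsection{Removing the noise}
After parabolic rescaling to length $r$, the noise in \eqref{NS} has size $r^{2\alpha-1}$. It is therefore no small perturbation at small scales. If the $\sigma_k$ are constant, a translation removes it and $S$ is the image of a deterministic singular set under the flow. This explains the choice of $\varrho$.

For general $\sigma_k$ we use the method of Friz and Oberhauser \cite{FO}, see also \cite{CFO}. They remove gradient noise from a scalar equation by an \emph{inner transform}, the composition with $\varphi$, and remove the remaining zero order noise by an \emph{outer transform}. Both are continuous in rough path metric. The transformed equation then defines the solution, and classical stability arguments apply to it.

In \eqref{NS}, the zero order noise which survives the inner transform is the pressure generated by $\sigma_k\cdot\nabla u$. It is nonlocal. Our outer transform is accordingly an operator, which solves a rough differential equation in a Banach algebra of pseudodifferential operators. This has two consequences. The combined transform commutes with cut-off functions up to an operator of order $-1$, so a local energy inequality makes sense without rough integrals. Moreover, if the transform is restarted at the time under consideration, the transformed system differs from the deterministic one by terms of relative size $r^{2\alpha}$.

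\subsection{Structure and outline}
Section \ref{sec:back} recalls the tools and section \ref{sec:trans} constructs the transforms. Section \ref{sec:sol} contains the proof of Theorem \ref{main}(1), section \ref{sec:partial} that of Theorem \ref{main}(2), and section \ref{sec:end} that of Theorem \ref{endpoint}. Stochastic drivers are discussed in section \ref{sec:app}.

Several ingredients are borrowed. The flow of the noise has been applied to fluid equations in, e.g., \cite{HLP}. The smooth dependence of the conjugated Leray projection on a diffeomorphism goes back to Ebin and Marsden \cite{EM}. Backward caloric test functions are used in \cite{Sch,CKN,Ku}, Muckenhoupt weights as a way of handling the pressure in \cite{FL}, and parabolic potentials as a way from Morrey bounds to boundedness in \cite{OL,Ku}. Theorem \ref{endpoint} is reduced by blow-up to the deterministic theorem of \cite{ESS}.

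\section{Background on pseudodifferential operators and rough paths}\label{sec:back}

We write $\ip{\cdot}{\cdot}$ for the $L^2(\T)$ pairing, $\|\cdot\|_q$ for the $L^q(\T)$ norm and $|x-y|$ for the distance on $\T$. Set $Q=\nabla\Delta^{-1}\Div$ and $P=I-Q$. Constants implicit in $\lesssim$ and $\approx$ depend only on $\sigma,\alpha,T$ and a bound for the rough path norm of $\z$, unless we say otherwise.

Let $\Psi^m$ be the Fr\'echet space of matrix valued pseudodifferential operators on $\T$ with symbols in $S^m_{1,0}$. Then $P,Q\in\Psi^0$. We use the following standard facts \cite{RT,St,Ta}. In each of them, a given bound involves finitely many seminorms.

\begin{enumerate}
\item[(P1)] Products and adjoints are continuous. For $B\in\Psi^m$, a smooth scalar function $\chi$ and a smooth vector field $Y$, we have $[B,\chi]\in\Psi^{m-1}$ and $[B,Y\cdot\nabla]\in\Psi^m$. Conjugation by a smooth diffeomorphism preserves $\Psi^m$. Each seminorm of the conjugate is locally Lipschitz in the operator and the diffeomorphism.\footnote{Along a path of diffeomorphisms, the derivative of the conjugate is the conjugate of a commutator $[B,Y\cdot\nabla]$.}
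\item[(P2)] Each $B\in\Psi^0$ is bounded on $H^s$ and on $W^{k,q}$, $1<q<\infty$. If $\omega(x)=1+|x-x_*|/r$, then $\omega^{\pm3/2}$ are $A_2$ weights, and
$\|\omega^{\pm3/4}Bf\|_2\le C\|\omega^{\pm3/4}f\|_2$
uniformly in $x_*\in\T$ and $r>0$.
\item[(P3)] Off the diagonal, the kernel of $B\in\Psi^0$ satisfies $|K(x,y)|\le C|x-y|^{-3}$, and $[B,\chi]$ is the integral operator with kernel $K(x,y)(\chi(y)-\chi(x))$. For $B\in\Psi^m$, $m\ge1$, and $0<\tau\le T$, the kernel of $e^{\tau\Delta}B$ is bounded by $C(\sqrt\tau+|x-y|)^{-3-m}$. Moreover,
\[
\|e^{\tau\Delta}Bf\|_{C^{\beta+\gamma}}\le C\tau^{-(m+\gamma)/2}\|f\|_{C^\beta}\qquad(\beta\ge0,\ \gamma>0,\ \beta+\gamma\notin\mathbb N),
\]
where $C^0$ may be replaced by $L^\infty$.
\end{enumerate}

We also need Banach algebras which approximate $\Psi^0$. Apply to an operator $B$ at most $N$ of the commutators $[\partial_j,\cdot]$ and $[e^{ix_j},\cdot]$, and let $\ell$ be the number of those of the second kind. Take the norm of the result as a map $H^s\to H^{s+\ell}$, where $s$ is an integer with $-N\le s\le s+\ell\le N$. Let $\|B\|_{\A_N}$ be the sum of all these norms. By the Leibniz rule, the operators for which it is finite form a Banach algebra $\A_N$, up to a constant factor in the norm. Functions in $C^{2N}$, acting by multiplication, embed continuously into $\A_N$. Beals' theorem \cite{Be,RT} says that $\Psi^0=\bigcap_N\A_N$ and that these norms generate its topology.\footnote{On the torus, the two kinds of commutators correspond to derivatives in $x$ and differences in $k$ of the symbol $e^{-ik\cdot x}B(e^{ik\cdot})$.}

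The space of geometric $\alpha$-H\"older rough paths is the completion of the smooth paths in the $\alpha$-H\"older rough path metric \cite{FV}. We use Lyons' universal limit theorem in Banach spaces \cite{LCL} in the following local form.\footnote{Its proof is a Picard iteration on a short interval, which only evaluates the vector fields near the initial point.} Let $W_1,\dots,W_d$ be smooth vector fields on a ball with centre $y_*$ in a Banach space, each of whose derivatives is bounded. For every $M$ there are $\delta,C>0$ with the following property. If $z$ is piecewise smooth with rough path norm at most $M$, then the solution of $\dot y=\sum_kW_k(y)\dot z^k$, $y_s=y_*$, stays in the ball for $|t-s|\le\delta$ and satisfies $|y_t-y_*|\le C|t-s|^\alpha$. It is a uniformly continuous function of $z$ in rough path metric, uniformly in $s$ and $t$. Times $t<s$ are covered by reversing the path.

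\section{Transformations}\label{sec:trans}

\subsection{Inner and outer transforms}
In this subsection $z$ is piecewise smooth. The first order operators $\Lambda_k=P(\sigma_k\cdot\nabla)P$ are skew-symmetric. Let $U_{t,s}$ be the propagator defined, for $t$ on either side of $s$, by
\[
\partial_tU_{t,s}=-\sum_k\dot z^k_t\Lambda_kU_{t,s},\qquad U_{s,s}=P.
\]
It preserves every $H^m$, and
\begin{equation}\label{group}
U_{t,s}=PU_{t,s}P,\qquad U_{t,r}U_{r,s}=U_{t,s},\qquad U_{t,s}^*=U_{s,t}.
\end{equation}
The \emph{inner transform} is $\Phi_{t,s}f=f\circ\varphi_{s,t}$. It is unitary on $L^2$, because the flow preserves volume. For a volume preserving diffeomorphism $\varphi$ and $a=(D\varphi)^{-1}$, we have
\begin{equation}\label{chain}
(\nabla f)\circ\varphi=a^T\nabla(f\circ\varphi),\qquad(\Div F)\circ\varphi=\Div\big(a\,(F\circ\varphi)\big).
\end{equation}
The \emph{outer transform} $A_{t,s}$ is defined by
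\begin{equation}\label{factor}
U_{t,s}=\Phi_{t,s}A_{t,s}.
\end{equation}

\begin{lemma}\label{ode}
For fixed $s$, the pair $(\varphi,A)=(\varphi_{t,s},A_{t,s})$ starts at $(\mathrm{id},P)$ and solves
\begin{equation}\label{system}
\dot\varphi=\sum_k\dot z^k\,\sigma_k\circ\varphi,\qquad
\dot A=\sum_k\dot z^k\,Q_\varphi\,(D\sigma_k\circ\varphi)\,A,
\end{equation}
where $Q_\varphi=\Phi_{t,s}^{-1}Q\Phi_{t,s}$. With $a=(D\varphi)^{-1}$,
\begin{equation}\label{Qphi}
Q_\varphi=a^T\big(I+Q(aa^T-I)Q\big)^{-1}Q\,a .
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is divergence free, then
$\Div(\sigma_k\cdot\nabla f)=\sum_{i,j}\partial_i\sigma_k^j\,\partial_jf^i=\Div(D\sigma_kf)$.
Hence $\Lambda_kf=\sigma_k\cdot\nabla f-Q(D\sigma_kf)$. Differentiating $A_{t,s}g=(U_{t,s}g)\circ\varphi_{t,s}$ in $t$ gives \eqref{system}.

By \eqref{chain}, $Q_\varphi F=a^T\nabla\pi$, where $\Div(aa^T\nabla\pi)=\Div(aF)$. Since $Q\nabla\pi=\nabla\pi$, this equation reads $(I+Q(aa^T-I)Q)\nabla\pi=QaF$. The operator on the left is positive definite on $L^2$, and \eqref{Qphi} follows.
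\end{proof}

By (P1), the coefficients of the linear equation for $A$ lie in $\Psi^0$. Thus $A_{t,s}\in\A_N$ for all $N$, that is, $A_{t,s}\in\Psi^0$.

\subsection{Rough transformation}

\begin{proposition}\label{rough}
The map $z\mapsto(\varphi_{t,s},A_{t,s})$ extends continuously to geometric $\alpha$-H\"older rough paths, with values in $C^\infty\times\Psi^0$ and uniformly in $s,t\in[0,T]$. For every $N$,
\begin{equation}\label{holder}
\|\varphi_{t,s}-\mathrm{id}\|_{C^N}+\|A_{t,s}-P\|_{\A_N}\le C_N|t-s|^\alpha ,
\end{equation}
where $C_N$ depends only on $N,\sigma,\alpha,T$ and a bound for the rough path norm. The operators $U_{t,s}$ defined by \eqref{factor} satisfy \eqref{group}.
\end{proposition}

\begin{proof}
Fix $N$ and consider $(\varphi-\mathrm{id},A)$ as an element of the Banach space $C^{2N+1}(\T;\R^3)\times\A_N$. The maps $\varphi\mapsto\sigma_k\circ\varphi$ and $\varphi\mapsto D\sigma_k\circ\varphi$ are smooth, with derivatives bounded on balls. Near the identity, $\varphi\mapsto a$ is analytic with values in $C^{2N}$, hence in $\A_N$. By the Neumann series, so is the right hand side of \eqref{Qphi}, which we take as the definition of $Q_\varphi$ for general $\varphi$ near the identity.

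Thus \eqref{system} is driven by smooth vector fields with bounded derivatives on a small ball around $(\mathrm{id},P)$. The universal limit theorem gives \eqref{holder} and uniform continuity in $z$, for $|t-s|\le\delta_N$.

For general $s,t$, take a partition $s=t_0,\dots,t_m=t$. Then $\varphi_{t,s}$ is the composition of the $\varphi_{t_{i+1},t_i}$, and $A_{t,s}$ is the ordered product of the operators $\Phi_{t_i,s}^{-1}A_{t_{i+1},t_i}\Phi_{t_i,s}$. By (P1), their $\A_N$ norms are controlled through $\A_{N'}$ and $C^{N'}$ norms, for some $N'$ depending on $N$. A partition of mesh at most $\delta_{N'}$ therefore gives boundedness and uniform continuity for all $s,t$. This proves \eqref{holder} and yields the extension. The identities \eqref{group} pass to the limit.
\end{proof}

In particular, the $U_{t,s}$ are uniformly bounded on each of the spaces $H^m$ and $W^{k,q}$, and they are strongly continuous on $H^m$ in $(s,t,\z)$. The maps $\varphi_{t,s}$ are uniformly bi-Lipschitz, so
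\begin{equation}\label{equiv}
\varrho\big((t,x),(s,y)\big)\approx|t-s|^{1/2}+|x-\varphi_{t,s}(y)|.
\end{equation}

\section{Suitable solutions and rough path limits}\label{sec:sol}

As in \cite{FO}, solutions are defined through the transformed equation. For $t_0\in[0,T]$ and a smooth scalar function $\chi(t,x)$ we write
\[
w(t)=U_{t_0,t}u(t),\qquad X(t)=U_{t_0,t}^*\,\chi(t)\,U_{t_0,t},\qquad\tilde\chi(t)=\chi(t)\circ\varphi_{t_0,t}.
\]

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{NS} is a weakly continuous map $u:[0,T]\to L^2(\T)$, divergence free and in $L^2(0,T;H^1)$, such that
\begin{equation}\label{weq}
\partial_tw=U_{t_0,t}(\Delta u-u\cdot\nabla u)\quad\text{in }L^{4/3}(0,T;H^{-1})
\end{equation}
for one, and hence every, $t_0$. It is \emph{suitable} if, for every $t_0$ and every smooth $\chi\ge0$ with compact support in $(0,T)\times\T$,
\begin{equation}\label{LEI}
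\int_0^T\Big(\ip{\nabla u}{\nabla Xu}+\ip{u\cdot\nabla u}{Xu}\Big)dt\le\frac12\int_0^T\ip{\partial_t\chi\,w}{w}\,dt .
\end{equation}
\end{definition}

Thus \eqref{LEI} is the chain rule for $\frac12\ip{\chi w}{w}$, with equality weakened to an inequality. Its integrand is defined whenever $u(t)\in H^1$. To see that it is integrable in time, put $A=A_{t_0,t}$. Then $X=A^*\tilde\chi A$ and $A^*A=P$, so
\begin{equation}\label{Xu}
Xu=\tilde\chi u+Ru,\qquad R=[A^*,\tilde\chi]A\in\Psi^{-1}.
\end{equation}
For divergence free $v\in H^1$ it follows that
\begin{align}
\ip{\nabla u}{\nabla Xu}&=\int\tilde\chi|\nabla u|^2-\frac12\int|u|^2\Delta\tilde\chi+\ip{\nabla u}{\nabla Ru},\label{quad}\\
\ip{v\cdot\nabla u}{Xu}&=-\frac12\int|u|^2\,v\cdot\nabla\tilde\chi+\ip{v\cdot\nabla u}{Ru}.\label{cubic}
\end{align}
The last term is at most $C\|v\|_3\|\nabla u\|_2\|u\|_2$, because $R:L^2\to H^1\subset L^6$. For $v=u$, all terms are therefore integrable in time.

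\begin{remark}[Smooth drivers]
For smooth $z$, equation \eqref{weq} is equivalent to the usual weak formulation of \eqref{NS}. Consider the inequality
\[
\tfrac{d}{dt}\ip{Yu}{u}\le\ip{\dot Yu}{u}+2\ip{\partial_tu}{Yu}.
\]
For $Y=P\tilde\chi P$ it is the classical local energy inequality, and for $Y=X$ it is \eqref{LEI}. The difference $PRP$ of the two operators has order $-1$. It satisfies the chain rule with equality, since $\partial_tu\in L^{4/3}_tH^{-1}_x$ and $Ru\in L^\infty_tH^1_x$. So the two notions of suitability agree.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We prove both statements at once. For stability, set $v^n=u^n$. For existence, choose piecewise smooth $z^n\to\z$ and let $u^n$ be the global, spatially smooth solution of Leray's regularized system
\begin{equation}\label{leray}
\partial_tu^n+P(v^n\cdot\nabla u^n)+\sum_k\dot z^{n,k}\Lambda_ku^n=\Delta u^n,\qquad v^n=e^{\Delta/n}u^n,\qquad u^n(0)=e^{\Delta/n}u_0 .
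\end{equation}
The energy equality bounds $u^n$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$. In both cases, \eqref{weq} and \eqref{LEI} hold for $u^n$ with $v^n\cdot\nabla u^n$ as the nonlinear term.

By Proposition \ref{rough}, $w^n(t)=U^n_{0,t}u^n(t)$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $\partial_tw^n$ is bounded in $L^{4/3}_tH^{-1}_x$. By the Aubin--Lions lemma, a subsequence converges in $L^2_{t,x}\cap C_tH^{-2}_x$ to some $w$. Put $u(t)=U_{t,0}w(t)$. Since $U^n_{t,0}\to U_{t,0}$ strongly, $u^n$ and $v^n$ converge to $u$ in $L^2_{t,x}$. By interpolation they converge in $L^3_{t,x}$ and in $L^6_tL^2_x$. Moreover $\nabla u^n\rightharpoonup\nabla u$ in $L^2_{t,x}$. For smooth $f$ we have $U^n_{t,0}f\to U_{t,0}f$ in $C^\infty$, uniformly in $t$. Hence $u$ is a weak solution, and $u(0)$ is the weak limit of $u^n(0)$.

Now fix $t_0$ and $\chi$. Uniformly in $t$, we have $\tilde\chi^n\to\tilde\chi$ in $C^\infty$ and $R^n\to R$ in $\Psi^{-1}$. Thus $R^nu^n\to Ru$ in $L^6_tH^1_x$, and $v^n\otimes R^nu^n\to u\otimes Ru$ in $L^2_{t,x}$. After integration in time, the term $\int\tilde\chi|\nabla u|^2$ in \eqref{quad} is lower semicontinuous and all other terms in \eqref{quad} and \eqref{cubic} converge. The right hand side of \eqref{LEI} converges as well. Hence $u$ is suitable.
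\end{proof}

\section{Partial regularity}\label{sec:partial}

Throughout this section $u$ is a suitable weak solution. Let $Q_r(\zeta)$ denote the $\varrho$-ball of radius $r$ around $\zeta$ in $(0,T]\times\T$.

\subsection{A weighted energy inequality}
Fix $\zeta_0=(t_0,x_0)$ and $0<r\le\min(1,\sqrt{t_0})$. Set $I_r=(t_0-r^2,t_0+r^2)\cap(0,T)$ and
\[
\omega_t(x)=1+r^{-1}|\varphi_{0,t}(x)-\varphi_{0,t_0}(x_0)|\approx1+r^{-1}|x-\varphi_{t,t_0}(x_0)|.
\]
We write
\[
\N f=\|\omega^{-3/4}f\|_2,\qquad\N f_1=\N{\nabla f}+r^{-1}\N f .
\]
Here the weight is $\omega_t$ for $u(t)$, and it is $\omega_{t_0}$ for $w(t)=U_{t_0,t}u(t)$. Note that $\omega_t=\omega_{t_0}\circ\varphi_{t_0,t}$. By (P1), (P2) and Proposition \ref{rough},
\begin{equation}\label{uw}
\N w\approx\N u,\qquad\N{\nabla w}+\N w\approx\N{\nabla u}+\N u .
\end{equation}
The scale invariant quantities we use are
\[
D(\zeta_0,r)=\frac1r\int_{I_r}\N{\nabla u}^2dt,\qquad
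E(\zeta_0,r)=\frac1r\esssup_{I_r}\N u^2+D(\zeta_0,r).
\]
No pressure appears in them; the slowly decaying weight takes its place.

Let $\Gamma$ be the heat kernel of $\T$. For $\theta\in(0,1]$ and $t_0-r^2\le t\le t_0+\theta^2r^2$, put $\tau=t_0+\theta^2r^2-t$ and
\[
\chi_\theta(t,x)=(\theta r)^{3/2}\int_{\theta^2r^2}^{100}\lambda^{-1/4}\,\Gamma(\lambda+\tau,x-x_0)\,d\lambda .
\]
Then $(\partial_t+\Delta)\chi_\theta=0$. With $m^2=\theta^2r^2+\tau+|x-x_0|^2$, we claim that
\begin{equation}\label{chi}
\chi_\theta\approx(\theta r)^{3/2}m^{-3/2},\qquad|\nabla\chi_\theta|\lesssim(\theta r)^{3/2}m^{-5/2}.
\end{equation}
Indeed, on the range of integration $\Gamma\lesssim(\lambda+m^2)^{-3/2}$ and $|\nabla\Gamma|\lesssim(\lambda+m^2)^{-2}$. Moreover $\Gamma\gtrsim m^{-3}$ for $\lambda\in[m^2,2m^2]$, and $2m^2<100$. Since $m\gtrsim\theta r\,\omega_{t_0}$, it follows that
\begin{equation}\label{chi2}
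\chi_\theta\lesssim\omega_{t_0}^{-3/2},\qquad r|\nabla\chi_\theta|\lesssim\theta^{-1}\omega_{t_0}^{-5/2}.
\end{equation}

\begin{lemma}\label{energy}
For almost all $s<t$ in $I_r$ with $t<t_0+\theta^2r^2$,
\begin{multline}\label{WEI}
\int\chi_\theta|w|^2(t)+2\int_s^t\!\!\int\chi_\theta|\nabla w|^2\\
\le\int\chi_\theta|w|^2(s)+\frac C\theta\int_s^t\Big(r^{2\alpha}\N u_1^2+r^{-1}\N{\nabla u}\,\N u\,\|\omega^{-3/4}u\|_3\Big).
\end{multline}
\end{lemma}

\begin{proof}
Write $\chi=\chi_\theta$. We multiply $\chi$ by cut-offs in time which tend to $1_{[s,t]}$. At Lebesgue points, \eqref{LEI} gives
\begin{equation}\label{LEI2}
\int\chi|w|^2\Big|_s^t\le\int_s^t\Big(\int\partial_t\chi\,|w|^2-2\ip{\nabla u}{\nabla Xu}-2\ip{u\cdot\nabla u}{Xu}\Big).
\end{equation}
We estimate the last two terms at a fixed time $t\in I_r$ with $u(t)\in H^1$.

\textbf{Step 1.} We have $u=U_{t,t_0}w$ and $Xu=U_{t,t_0}(\chi w)$. With $a=(D\varphi_{t,t_0})^{-1}$, formula \eqref{chain} gives
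\[
\ip{\nabla u}{\nabla Xu}=\ip{a^T\nabla A_{t,t_0}w}{a^T\nabla A_{t,t_0}(\chi w)}.
\]
By \eqref{holder}, $a^T\nabla A_{t,t_0}=\nabla P+B\nabla+B'$, where the seminorms of $B,B'\in\Psi^0$ are $O(r^{2\alpha})$. Since $Pw=w$, the leading term is
\[
\ip{\nabla Pw}{\nabla P(\chi w)}=\int\chi|\nabla w|^2-\frac12\int\Delta\chi\,|w|^2 .
\]
In the other terms we apply (P2), with the weight $\omega_{t_0}^{-3/4}$ on the first factor and $\omega_{t_0}^{3/4}$ on the second. By \eqref{chi2} and \eqref{uw}, they are bounded by
\[
Cr^{2\alpha}\N w_1\Big(\|\omega_{t_0}^{3/4}\nabla(\chi w)\|_2+\|\omega_{t_0}^{3/4}\chi w\|_2\Big)\lesssim\theta^{-1}r^{2\alpha}\N u_1^2 .
\]

\textbf{Step 2.} Since $Qu=0$,
\[
\ip{u\cdot\nabla u}{\tilde\chi u}=\ip{\nabla\tfrac12|u|^2}{\tilde\chi u}=\ip{\nabla\tfrac12|u|^2}{[Q,\tilde\chi]u}.
\]
Together with \eqref{Xu} this gives, for $A=A_{t_0,t}$,
\[
|\ip{u\cdot\nabla u}{Xu}|\le\int|u||\nabla u|\Big(|[Q,\tilde\chi]u|+|[A^*,\tilde\chi]Au|\Big).
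\]
The function $\tilde\chi$ satisfies \eqref{chi2} with $\omega_t$ in place of $\omega_{t_0}$. By Lemma \ref{comm} in the appendix and (P2), both commutator terms, multiplied by $\omega_t^{3/2}$, have $L^6$ norm at most $C\theta^{-1}r^{-1}\N u$. H\"older's inequality with exponents $3,2,6$ yields
\[
|\ip{u\cdot\nabla u}{Xu}|\lesssim\theta^{-1}r^{-1}\|\omega^{-3/4}u\|_3\,\N{\nabla u}\,\N u .
\]
Insert both estimates into \eqref{LEI2} and use $(\partial_t+\Delta)\chi=0$.
\end{proof}

\begin{corollary}\label{decay}
There are $\theta,\varepsilon_0,r_0\in(0,1)$ such that, for all $\zeta_0$ and $r\le\min(r_0,\sqrt{t_0})$,
\[
D(\zeta_0,r)\le\varepsilon_0\quad\Longrightarrow\quad E(\zeta_0,\theta r)\le\theta^{1/4}E(\zeta_0,r).
\]
\end{corollary}

\begin{proof}
Let $\theta\le\frac12$, and abbreviate $D=D(\zeta_0,r)$ and $E=E(\zeta_0,r)$. By the Gagliardo--Nirenberg inequality, $\|\omega^{-3/4}u\|_3\lesssim r^{1/2}\N u_1$. Also $\int_{I_r}\N u_1^2\lesssim rE$. Hence the last term of \eqref{WEI} is at most $C\theta^{-1}(r^{2\alpha}+D^{1/2})\,rE$.

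Take $s\in(t_0-r^2,t_0-r^2/2)$. At this time \eqref{chi} gives $\chi_\theta\lesssim\theta^{3/2}\omega_{t_0}^{-3/2}$, so the first term on the right of \eqref{WEI} is at most $C\theta^{3/2}rE$. On $I_{\theta r}$ we have $\chi_\theta\gtrsim(1+|x-x_0|/\theta r)^{-3/2}$. Using \eqref{uw} at the scale $\theta r$ and dividing by $\theta r$, we obtain
\[
E(\zeta_0,\theta r)\le C\Big(\theta^{1/2}+\theta^{-2}\big(r^{2\alpha}+D^{1/2}\big)\Big)E ,
\]
with $C$ independent of $\theta$. Choose first $\theta$, and then $r_0$ and $\varepsilon_0$.
\end{proof}

\subsection{From decay to regularity}
The next formula holds for all weak solutions. In it, the transform is based at the final time.

\begin{lemma}\label{duhamel}
For $0<t\le T$ and $\tilde u_s=u(s)\circ\varphi_{s,t}$,
\begin{equation}\label{mild}
u(t)=e^{t\Delta}U_{t,0}u(0)+\int_0^te^{(t-s)\Delta}\Big(B_{t,s}\tilde u_s-B'_{t,s}(\tilde u_s\otimes\tilde u_s)\Big)ds .
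\end{equation}
The operators $(t-s)^{-\alpha}B_{t,s}$ are bounded in $\Psi^2$, and the $B'_{t,s}$ are bounded in $\Psi^1$.
\end{lemma}

\begin{proof}
Let $w(s)=U_{t,s}u(s)$, $A=A_{s,t}$, $a=(D\varphi_{s,t})^{-1}$ and $L=\Div(aa^T\nabla\,\cdot)$. By \eqref{group} and \eqref{factor}, $U_{t,s}=A^*\Phi_{t,s}$. Hence $w(s)=A^*\tilde u_s$, and \eqref{weq} and \eqref{chain} give
\[
\partial_sw-\Delta w=(A^*L-\Delta A^*)\tilde u_s-A^*\sum_j\partial_j\big((a\tilde u_s)^j\,\tilde u_s\big).
\]
This defines $B_{t,s}$ and $B'_{t,s}$. Since $P$ commutes with $\Delta$,
\[
B_{t,s}=(A^*-P)L+P(L-\Delta)-\Delta(A^*-P).
\]
The bounds follow from \eqref{holder}, and \eqref{mild} is Duhamel's formula.
\end{proof}

\begin{proposition}\label{eps}
There is $\varepsilon_1>0$ such that $\zeta_0$ is regular whenever $E(\zeta_0,r)\le\varepsilon_1$ for some $r\le\min(r_0,\sqrt{t_0})$.
\end{proposition}

\begin{proof}
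\textbf{Step 1.} For $\zeta\in O:=Q_{r/2}(\zeta_0)$ we have $E(\zeta,r/2)\le CE(\zeta_0,r)$ with an absolute constant $C$. Put $\varepsilon_1=\varepsilon_0/C$. Since $D\le E$, Corollary \ref{decay} can be iterated, which gives $E(\zeta,\theta^jr/2)\le\theta^{j/4}\varepsilon_0$ for all $j$. From now on constants may depend on $u,r$ and $t_0$. We obtain
\[
\int_{Q_R(\zeta)}|u|^2\le CR^{3+1/4}\qquad(\zeta\in O,\ R>0).
\]
Let $\kappa=\min(2\alpha,1/8)$. Summing over dyadic shells,
\begin{equation}\label{morrey}
\sup_{\zeta\in O}\int\varrho(\zeta,\zeta')^{-3-\kappa}|u(\zeta')|^2\,d\zeta'<\infty .
\end{equation}
Here and below the integral is over $(0,T)\times\T$.

\textbf{Step 2.} By Lemma \ref{duhamel}, (P3) and \eqref{equiv}, for almost every $\zeta\in O$,
\[
|u(\zeta)|\le C+C\int\varrho(\zeta,\zeta')^{2\alpha-5}|u(\zeta')|\,d\zeta'+C\int\varrho(\zeta,\zeta')^{-4}|u(\zeta')|^2\,d\zeta' .
\]
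We apply the Cauchy--Schwarz inequality to both integrals. For the first we use that $\varrho(\zeta,\cdot)^{2\alpha-5}$ is integrable. For the second we write $\varrho^{-4}=\varrho^{(-3-\kappa)/2}\varrho^{(\kappa-5)/2}$ and use \eqref{morrey}. The result is a \emph{linear} inequality for $g=|u|^2\in L^1$:
\[
g(\zeta)\le C+C\int\varrho(\zeta,\zeta')^{\kappa-5}g(\zeta')\,d\zeta'\qquad\text{for a.e. }\zeta\in O .
\]
In the coordinates $(t,\varphi_{0,t}(x))$ this is a convolution with a kernel which is bounded away from the origin and lies in $L^q$ for $q<5/(5-\kappa)$. Suppose that $g\in L^p$ on a ball around $\zeta_0$ contained in $O$. By Young's inequality, $g\in L^{\tilde p}$ on every smaller ball, provided $0\le1/p-1/\tilde p<\kappa/5$. After finitely many steps we reach $\tilde p=\infty$.
\end{proof}

\begin{lemma}\label{smooth}
Near a regular point, $u$ and all its spatial derivatives are continuous.
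\end{lemma}

\begin{proof}
Suppose that $u$ is bounded in $C^\beta$ in space, uniformly in time, on $Q_R(\zeta_0)$, where $R^2<t_0$. Initially this holds with $L^\infty$ in place of $C^\beta$. Let $\eta$ be a cut-off which is smooth in the coordinates $(t,\varphi_{0,t}(x))$, is supported in $Q_R(\zeta_0)$ and equals $1$ on $Q_{R/2}(\zeta_0)$. In \eqref{mild}, split $u$ and $u\otimes u$ by means of $\eta$ and $1-\eta$.

On $Q_{R/4}(\zeta_0)$, the first term of \eqref{mild} and the parts containing $1-\eta$ have bounded spatial derivatives of all orders. This follows from (P3) applied to $\partial^kB$ and $\partial^kB'$. By the last estimate in (P3), the parts containing $\eta$ are bounded in $C^{\beta+\gamma}$ by
\[
C\int_0^t\big(\tau^{\alpha-1-\gamma/2}+\tau^{-(1+\gamma)/2}\big)\,d\tau ,
\]
which is finite for $\gamma<2\alpha$. Iterating, and using a covering argument, we bound all spatial derivatives locally on the open set of regular points. Their continuity in time follows from the weak continuity of $u$.
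\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $\mu(\zeta_0,R)=R^{-1}\int_{Q_R(\zeta_0)}|\nabla u|^2$. Splitting the weight dyadically, we find
\[
D(\zeta_0,r)\le C\sum_{j\ge0}2^{-j/2}\mu(\zeta_0,2^{j+1}r).
\]
Suppose that $\limsup_{R\to0}\mu(\zeta_0,R)<\varepsilon$. Then $\mu(\zeta_0,\cdot)$ is bounded, and $\limsup_{r\to0}D(\zeta_0,r)\le C\varepsilon$. Fix $\varepsilon$ so that $C\varepsilon<\varepsilon_0$. Corollary \ref{decay} then applies at all small scales, so $E(\zeta_0,\theta^jr)\to0$. By Proposition \ref{eps}, $\zeta_0$ is regular.

Consequently, every point of $S$ is the centre of arbitrarily small balls with $R\le2\varepsilon^{-1}\int_{Q_R}|\nabla u|^2$. Vitali's covering lemma for the metric $\varrho$ gives
\[
\mathcal H^1_\varrho(S)\le C\varepsilon^{-1}\int_V|\nabla u|^2
\]
for every relatively open $V\supset S$. Thus $\mathcal H^1_\varrho(S)<\infty$. Since balls have volume at most $CR^5$, the set $S$ is Lebesgue null. Shrinking $V$, we conclude that $\mathcal H^1_\varrho(S)=0$. The last assertion is Lemma \ref{smooth}.
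\end{proof}

\section{The endpoint criterion}\label{sec:end}

We use the following local result \cite[Theorem 1.4]{ESS}. Let $(v,p)$ solve the deterministic Navier--Stokes equations in distributions on $(-1,0)\times B_1\subset\R\times\R^3$, with $v\in L^\infty_tL^3_x\cap L^2_tH^1_x$ and $p\in L^{3/2}_{t,x}$. Then $v$ is H\"older continuous on $[-\frac14,0]\times\overline{B}_{1/2}$.

\begin{proof}[Proof of Theorem \ref{endpoint}]
Let $M=\esssup_t\|u(t)\|_3$. By interpolation with $L^2_tL^6_x$ we have $u\in L^4_{t,x}$, so $\partial_tw\in L^2_tH^{-1}_x$. The chain rule then holds with equality, and $u$ is suitable. Fix $\zeta_0=(t_0,x_0)$ and let $w(t)=U_{t_0,t}u(t)$. Note that $\|w(t)\|_3\lesssim M$.

\textbf{Step 1.} Put
\[
G(r)=r^{-3}\int_{I_r}\int\big(1+|x-x_0|/r\big)^{-3/2}|w|^2\,dx\,dt .
\]
By H\"older's inequality $G(r)\lesssim M^2$, and the region $|x-x_0|\ge Kr$ contributes at most $CM^2K^{-1/2}$.

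We apply \eqref{WEI} with $\theta=1$, in which case $\chi_1\approx\omega_{t_0}^{-3/2}$, and use $\|\omega^{-3/4}u\|_3\le M$. For small $r$, Young's inequality and \eqref{uw} allow us to absorb the gradient terms on the right. This gives
\[
\N{u(t)}^2+\int_s^t\N{\nabla u}^2\lesssim\N{u(s)}^2+(1+M^2)\,r^{-2}\int_{I_r}\N u^2 .
\]
Averaging over $s\in(t_0-r^2,t_0-r^2/2)$, we get
\begin{equation}\label{cacc}
E(\zeta_0,r/2)\lesssim(1+M^2)\,G(r).
\end{equation}
By Proposition \ref{eps}, it suffices to show that $\liminf_{r\to0}G(r)=0$.

\textbf{Step 2.} Let $J=(-1,1)$ if $t_0<T$ and $J=(-1,0)$ if $t_0=T$. For small $r$, set
\[
w_r(t,x)=r\,w(t_0+r^2t,x_0+rx),\qquad(t,x)\in J\times\R^3 .
\]
The $L^3$ norm of $w_r(t)$ over a period cell is at most $CM$. By \eqref{cacc} and \eqref{uw}, $\nabla w_r$ is bounded in $L^2(J\times B_K)$ for every $K$.

Let $A=A_{t,t_0}$ and $a=(D\varphi_{t,t_0})^{-1}$, so that $u(t)\circ\varphi_{t,t_0}=Aw(t)$. For smooth $f$ on $\T$, \eqref{weq} and \eqref{chain} give
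\[
\ip{\partial_tw}{f}=\ip{Aw}{\Div(aa^T\nabla Af)}+\ip{Aw}{(aAw)\cdot\nabla Af}.
\]
For $t\in I_r$ we replace $A$ by $P$ and $a$ by $I$. By \eqref{holder} and (P2), the error is at most
\[
Cr^{2\alpha}\big(M\|f\|_{W^{2,3/2}}+M^2\|f\|_{W^{1,3}}\big).
\]
Now take $f=F((\cdot-x_0)/r)$ with $F\in C_c^\infty(B_K)$. Both norms of $f$ are at most $C_K\|F\|_{C^2}$, and $\ip{\partial_tw}{f}=\int_{\R^3}\partial_tw_r\cdot F$. Hence $\partial_tw_r$ is bounded in $L^\infty(J;H^{-4}(B_K))$. If $\Div F=0$, then moreover
\[
\int_{\R^3}\partial_tw_r\cdot F=\int_{\R^3}\big(w_r\cdot\Delta F+w_r\cdot(w_r\cdot\nabla F)\big)+O(r^{2\alpha}).
\]
By the Aubin--Lions lemma there are $r_n\to0$ such that $w_{r_n}\to v$ in $L^2(J\times B_K)$ for all $K$. The limit is divergence free and lies in $L^\infty(J;L^3(\R^3))$, with $\nabla v\in L^2(J\times B_K)$ for all $K$. It solves the deterministic Navier--Stokes equations against divergence free test functions.

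Let $p=(-\Delta)^{-1}\Div\Div(v\otimes v)\in L^\infty(J;L^{3/2}(\R^3))$. After mollification in time, the field $\partial_tv-\Delta v+\Div(v\otimes v)+\nabla p$ is free of curl and divergence and belongs to $W^{-2,3}(\R^3)+W^{-1,3/2}(\R^3)$. It is therefore zero. By the result quoted above, shifted in time if $t_0<T$, $v$ is bounded near the origin of $J\times\R^3$.

\textbf{Step 3.} Fix $\lambda\in(0,1)$. The local convergence and the tail bound of Step 1 give
\[
\lim_{n\to\infty}G(\lambda r_n)=\lambda^{-3}\int_{J\cap(-\lambda^2,\lambda^2)}\int_{\R^3}\big(1+|x|/\lambda\big)^{-3/2}|v|^2\,dx\,dt .
\]
The right hand side is at most $2\lambda^{1/2}\esssup_{|t|<\lambda^2}\int|x|^{-3/2}|v(t,x)|^2dx$. For small $\lambda$ this supremum is bounded, because $v$ is bounded near the origin and $v\in L^\infty_tL^3_x$. Letting $\lambda\to0$ completes the proof.
\end{proof}

\section{Applications to stochastic Navier--Stokes equations}\label{sec:app}

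We first translate Theorem \ref{main} into the usual notions of size.

\begin{corollary}\label{size}
For every suitable weak solution, the set of singular times has zero $\frac12$-dimensional Hausdorff measure, and every time slice of $S$ has zero one-dimensional Hausdorff measure. In the standard parabolic metric, $S$ has zero $\frac1{2\alpha}$-dimensional Hausdorff measure.
\end{corollary}

\begin{proof}
A $\varrho$-ball of radius $R\le1$ projects to a time interval of length at most $2R^2$. By \eqref{equiv} and \eqref{holder}, its time slices have diameter at most $CR$, and its standard parabolic diameter is at most $CR^{2\alpha}$.
\end{proof}

\textbf{(Fractional noise)} Fractional Brownian motion with Hurst parameter $H\in(\frac14,\frac12]$ lifts almost surely to a geometric $\alpha$-H\"older rough path for all $\alpha<H$ \cite{CQ,FV}. Theorems \ref{main} and \ref{endpoint} apply to almost every path, and the parabolic dimension of $S$ is at most $1/(2H)$.

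\medskip
\textbf{(Brownian noise)} Let $B$ be a Brownian motion with respect to some filtration, and let $\mathbf B$ be its Stratonovich lift. A \emph{martingale solution} is an adapted, divergence free process $u$, with paths weakly continuous in $L^2$ and in $L^2_tH^1_x$, such that in the weak sense
\begin{equation}\label{ito}
du=\Big(\Delta u-P(u\cdot\nabla u)+\frac12\sum_k\Lambda_k^2u\Big)dt-\sum_k\Lambda_ku\,dB^k .
\end{equation}
This is the It\^o form of \eqref{NS}.

\begin{corollary}\label{brown}
\begin{enumerate}
\item Every martingale solution is almost surely a weak solution driven by $\mathbf B$. In particular, almost surely on the event $\{u\in L^\infty(0,T;L^3)\}$, it has no singular points.
\item For every divergence free $u_0\in L^2$ there is, on some filtered probability space, a martingale solution with $u(0)=u_0$ which is almost surely suitable. Almost surely, its singular set satisfies $\mathcal H^1_\varrho(S)=0$ and has parabolic Hausdorff dimension at most one.
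\end{enumerate}
\end{corollary}

\begin{proof}
Fix $\alpha\in(\frac13,\frac12)$. For smooth $f,g$, the quantity $\ip{U_{t,s}f}{g}=\ip{A_{t,s}f}{g\circ\varphi_{t,s}}$ is, for small $|t-s|$, a smooth function of the solution of \eqref{system}. By the chain rule for rough paths and \eqref{group}, it satisfies
\[
d\ip{U_{t,0}f}{g}=\sum_k\ip{U_{t,0}f}{\Lambda_kg}\,d\mathbf B^k .
\]
The integrands and their Gubinelli derivatives are adapted, so these are Stratonovich integrals \cite[Chapter 5]{FH}. Thus $U_{t,0}f$ and $U_{0,t}g$ are It\^o processes in every $H^m$, with
\[
dU_{t,0}f=-\sum_k\Lambda_kU_{t,0}f\circ dB^k,\qquad dU_{0,t}g=\sum_kU_{0,t}\Lambda_kg\circ dB^k .
\]

If $u$ solves \eqref{ito}, apply It\^o's product rule to $\ip{u(t)}{U_{t,0}f}$. All terms containing $\Lambda_k$ cancel by skew-symmetry. Letting $f$ run through a countable dense set gives \eqref{weq} with $t_0=0$. Together with Theorem \ref{endpoint}, this proves (1). Conversely, if $u$ is adapted and satisfies \eqref{weq}, the product rule for $\ip{w(t)}{U_{0,t}g}$ gives \eqref{ito}.

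For (2), let $B^n$ be the dyadic piecewise linear approximations of $B$. Their lifts $\mathbf B^n$ converge almost surely to $\mathbf B$ \cite[Chapter 13]{FV}. Let $u^n$ solve \eqref{leray} with $z^n=B^n$, and let $w^n(t)=U^n_{0,t}u^n(t)$. The bounds in the proof of Theorem \ref{main}(1) depend only on $u_0$ and on the supremum of the rough path norms of the $\mathbf B^n$, which is almost surely finite. So the laws of $(w^n,\mathbf B^n)$ are tight on the product of $L^2_{t,x}\cap C_tH^{-2}_x$ and the space of geometric rough paths.

By Skorokhod's theorem we may assume that a subsequence converges almost surely to some $(w,\mathbf B)$. The same proof shows that $u(t)=U_{t,0}w(t)$ is almost surely a suitable weak solution. For $t<t'$ and large $n$, the restriction of $(w^n,B^n)$ to $[0,t]$ is independent of the increments of $B^n$ after $t'$. This passes to the limit, and we then let $t'\downarrow t$. Hence $B$ is a Brownian motion in the filtration generated by $(w,B)$, and $u$ is adapted to it. So $u$ solves \eqref{ito}. Finally, apply Theorem \ref{main}(2) and Corollary \ref{size} with $\alpha\uparrow\frac12$.
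\end{proof}

\section{Appendix: a weighted commutator estimate}

\begin{lemma}\label{comm}
Let $0<r\le1$ and $\omega(x)=1+|x-x_*|/r$. Let $\chi$ be smooth, with $|\chi|\le\omega^{-3/2}$ and $r|\nabla\chi|\le\omega^{-5/2}$. Then for $B\in\Psi^0$,
\[
\|\omega^{3/2}[B,\chi]f\|_6\le Cr^{-1}\|\omega^{-3/4}f\|_2 ,
\]
where $C$ depends only on finitely many seminorms of $B$.
\end{lemma}

\begin{proof}
By (P3), it suffices to show that the kernel
\[
k(x,y)=\omega(x)^{3/2}\,\frac{|\chi(x)-\chi(y)|}{|x-y|^3}\,\omega(y)^{3/4}
\]
defines an operator $L^2\to L^6$ of norm at most $C/r$.

If $|x-y|\le r\omega(x)/2$, then $\omega\approx\omega(x)$ on a shortest segment from $x$ to $y$. Hence
\[
k(x,y)\le Cr^{-1}\omega(x)^{-1/4}|x-y|^{-2}\le Cr^{-1}|x-y|^{-2},
\]
and the Hardy--Littlewood--Sobolev inequality applies.

If $|x-y|>r\omega(x)/2$, then $r\omega(y)\le3|x-y|$, and therefore
\[
k(x,y)\le Cr^{-3}\,\frac{\omega(y)^{3/4}+\omega(x)^{3/2}\omega(y)^{-3/4}}{(\omega(x)+\omega(y))^3}.
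\]
The $L^2(dy)$ norm of the right hand side is at most $Cr^{-3/2}\omega(x)^{-3/4}$. The $L^6(dx)$ norm of this function is at most $C/r$, because $(1+|x|)^{-9/2}$ is integrable on $\R^3$. The Cauchy--Schwarz inequality in $y$ gives the bound for this part.
\end{proof}

\end{document}
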